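\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\step}[2]{\stackrel{\textnormal{#1}}{#2}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\eS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\RQB}{\mathscr{R}^*_{\mathsf{QB}}}
\newcommand{\GK}{\mathsf{GK}}
\newcommand{\supp}{\mathsf{S}}

\title{A Short Proof of the Rate Region for Successive Refinement with Common Receiver Reconstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vellambi and Timo's single-letter characterization of the rate region for successive refinement with receiver side information, when the two receivers must produce the same reconstruction. The proof covers all six classes of sources in their theorem. Its converse takes as auxiliary random variables the maps by which the decoders turn the current side information symbol into the current reconstruction symbol. These maps lie in finite sets that do not depend on the blocklength, so compactness converts approximate agreement into exact agreement. The proof needs no pruning of distributions, no cardinality reduction, and no decomposition of G\'acs-K\"orner common randomness. A binary example shows that the characterization does not extend to all sources, even with degraded side information.
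\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{his} paper revisits successive refinement under the \emph{common receiver reconstructions (CRR)} constraint. A discrete memoryless source $S$ is described to two receivers:
\begin{itemize}
\item the first has side information $U$ and obtains a common message;
\item the second has side information $V$ and obtains the common message together with a private one.
\end{itemize}
Both must estimate the source to within a given distortion, and their estimates must coincide with high probability.

Without the last requirement, the problem is a two-receiver extension of Wyner-Ziv coding~\cite{WZ}. It was studied by Heegard and Berger~\cite{HB} with a single message, and by Steinberg and Merhav~\cite{SM} and Tian and Diggavi~\cite{TD} with two. Steinberg~\cite{St} introduced the requirement that the encoder be able to reproduce the decoder's estimate, and this was developed further in~\cite{ATSP,LMW}. Vellambi and Timo studied agreement between the receivers, first with one message~\cite{VT13} and then with two~\cite{VT14,VT}. Their main result~\cite[Thm.~3]{VT} determines the rate region for six classes of sources, using one auxiliary random variable.

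The proof in~\cite{VT} is, to our knowledge, the only one for all six classes. Its converse produces three auxiliary random variables whose alphabets grow with the blocklength, and two reconstructions that agree only approximately. Two pruning theorems then alter the joint distribution to make the agreement exact. A cardinality bound and a closedness lemma are needed to pass to the limit. Finally, the three auxiliaries are reduced to one, class by class.

We avoid most of this by working on fixed alphabets from the start. Once the messages and all other side information symbols are given, the $i$th output of a decoder is a function of its $i$th side information symbol. We take these two random functions as the auxiliaries. The ordinary Wyner-Ziv converse applies to each, and a limit point of their joint distributions has exact agreement. In every one of the six classes, the required single auxiliary is then the first function, the second function, or their common value.

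The ingredients have earlier sources. Function-valued auxiliaries are Shannon's strategies~\cite{Sh}. Willems~\cite{Wi} applied them to the Wyner-Ziv problem; see also~\cite{DYW,WK}. They occur in~\cite[App.~C]{VT} as well, as one step of the cardinality bound. Lapidoth, Mal\"ar and Wigger~\cite{LMW} treated agreement, between encoder and decoder, as a per-letter distortion constraint at level zero. Our achievability proof is the nested binning of~\cite{TD} and~\cite[App.~F]{VT} with a single codebook, and our choices of auxiliary in Cases D--F parallel those in~\cite[App.~I]{VT}. What we add is the use of strategies in the converse itself, and the short case analysis that this permits. Apart from elementary facts, we rely only on three textbook typicality lemmas, which are stated in Appendix~\ref{app:inner}.

Section~\ref{sec:setup} fixes the notation and the problem. Section~\ref{sec:main} states the bounds and the characterization, and gives the example. Section~\ref{sec:conc} concludes. The three steps of the proof occupy Appendices~\ref{app:inner}--\ref{app:cases}.

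\section{Notation, Common Randomness, and Problem Setup}\label{sec:setup}

\subsection{Notation}

All random variables (RVs) take values in finite sets, and logarithms are to base $2$. We write $\supp(X)$ for the support of $X$, and $X-Y-Z$ for a Markov chain. The vector $X^n$ with its $i$th entry removed is $X^{n\setminus i}$, and $\mathcal Y^{\mathcal X}$ is the set of maps from $\mathcal X$ to $\mathcal Y$. Equalities between RVs hold almost surely. A sequence is \emph{$\delta$-typical} for a probability mass function (pmf) $p$ if its empirical pmf $\pi$ satisfies $|\pi(x)-p(x)|\le\delta p(x)$ for all $x$. In particular, a typical sequence contains no letter of probability zero.

\subsection{G\'acs-K\"orner Common Randomness}

Regard $\supp(X,Y)$ as the edge set of a bipartite graph. The \emph{G\'acs-K\"orner common randomness} $\GK^{X,Y}$ is the connected component containing the random edge $(X,Y)$~\cite{GK}. We need only its basic property.

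\begin{lemma}\label{lem:gk}
An RV $K$ is a function of $\GK^{X,Y}$ if and only if $K=g(X)=h(Y)$ for some maps $g$ and $h$.
\end{lemma}
\begin{IEEEproof}
Either endpoint of an edge determines its component. Conversely, if $g(x)=h(y)$ on every edge, then this value is constant on each component.
\end{IEEEproof}

\subsection{Problem Setup}

Fix a pmf $p_{SUV}$ on $\eS\times\U\times\V$, a reconstruction alphabet $\hat\eS$, and a distortion function $d:\eS\times\hat\eS\to[0,\bar D]$. We discard letters of $\eS$, $\U$ and $\V$ that have probability zero. Let $(S^n,U^n,V^n)$ be i.i.d.\ according to $p_{SUV}$.

\begin{definition}\label{def:adm}
Let $D\ge0$. The region $\R(D)$ consists of the pairs $(r_{uv},r_v)\in[0,\infty)^2$ with the following property. For every $\ve>0$ there are a blocklength\footnote{In~\cite{VT} the blocklength is required to be sufficiently large. The bound $n\ge1/\ve$ serves only to make the rounding of the message set sizes negligible. Appendix~\ref{app:inner} gives codes of every large blocklength.} $n\ge1/\ve$, messages $M_{uv}$ and $M_v$ that are functions of $S^n$ with values in sets of sizes $\lceil2^{n(r_{uv}+\ve)}\rceil$ and $\lceil2^{n(r_v+\ve)}\rceil$, and $\hat\eS^n$-valued reconstructions
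\begin{equation}
\hat S^n=\mathtt D_u(M_{uv},U^n),\qquad \tilde S^n=\mathtt D_v(M_{uv},M_v,V^n)
\end{equation}
such that
\begin{equation}\label{eq:code}
\frac1n\sum_{i=1}^n\Exp d(S_i,\hat S_i)\le D+\ve,\qquad
\frac1n\sum_{i=1}^n\Exp d(S_i,\tilde S_i)\le D+\ve,\qquad
\Pr[\hat S^n\ne\tilde S^n]\le\ve .
\end{equation}
\end{definition}

\section{Main Results}\label{sec:main}

\subsection{Three Single-Letter Regions}

In the definitions below, $(S,U,V)\sim p_{SUV}$, rates are nonnegative, and the auxiliaries $A,B,C$ may have any finite alphabets. The first two regions are those of~\cite{VT}.

\begin{definition}
A pair $(r_{uv},r_v)$ belongs to $\R^*(D)$ if there are an RV $A$ with $A-S-(U,V)$ and an $\hat\eS$-valued function $K$ of $\GK^{AU,AV}$ such that $\Exp d(S,K)\le D$ and
\begin{equation}\label{eq:star}
r_{uv}\ge I(S;A|U),\qquad r_{uv}+r_v\ge I(S;A|V).
\end{equation}
\end{definition}

\begin{definition}
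A pair $(r_{uv},r_v)$ belongs to $\R^\ddagger(D)$ if there are RVs $(A,B,C)-S-(U,V)$ and an $\hat\eS$-valued function $K$ of $\GK^{ABU,ACV}$ such that $\Exp d(S,K)\le D$ and
\begin{equation}\label{eq:ddag}
r_{uv}\ge I(S;A,B|U),\qquad r_{uv}+r_v\ge I(S;A,C|V)+I(S;B|A,C,U,V).
\end{equation}
\end{definition}

The third region is described by one strategy for each receiver.

\begin{definition}\label{def:circ}
A pair $(r_{uv},r_v)$ belongs to $\R^\circ(D)$ if there are random maps $\Phi\in\hat\eS^{\U}$ and $\Psi\in\hat\eS^{\V}$ with $(\Phi,\Psi)-S-(U,V)$ such that
\begin{subequations}\label{eq:circ}
\begin{alignat}{2}
\Phi(U)&=\Psi(V), &\qquad \Exp d(S,\Phi(U))&\le D,\label{eq:circ-a}\\
r_{uv}&\ge I(S;\Phi|U), &\qquad r_{uv}+r_v&\ge I(S;\Psi|V).\label{eq:circ-b}
\end{alignat}
\end{subequations}
\end{definition}

\begin{lemma}\label{lem:incl}
For every source, $\R^*(D)\subseteq\R^\ddagger(D)\subseteq\R^\circ(D)$.
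\end{lemma}
\begin{IEEEproof}
For the first inclusion, let $B$ and $C$ be constant. For the second, use Lemma~\ref{lem:gk} to write $K=g(A,B,U)=h(A,C,V)$, and put $\Phi=g(A,B,\cdot)$ and $\Psi=h(A,C,\cdot)$. The Markov chain and \eqref{eq:circ-a} are immediate. Since $\Phi$ is a function of $(A,B)$ and $\Psi$ is a function of $(A,C)$, \eqref{eq:ddag} implies \eqref{eq:circ-b}.
\end{IEEEproof}

\subsection{The Characterization of $\R(D)$}

We begin with an inner and an outer bound, valid for every source and every $D\ge0$.

\begin{theorem}\label{thm:inner}
$\R^*(D)\subseteq\R(D)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:inner}.
\end{IEEEproof}

\begin{theorem}\label{thm:outer}
$\R(D)\subseteq\R^\circ(D)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

Thus both $\R(D)$ and $\R^\ddagger(D)$ lie between $\R^*(D)$ and $\R^\circ(D)$. The main theorem is reduced to a single inclusion.

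\begin{theorem}[{Vellambi and Timo~\cite[Thm.~3]{VT}}]\label{thm:main}
Suppose that $p_{SUV}$ satisfies at least one of these conditions:
\begin{itemize}
\item[A.] $\supp(S,U,V)=\supp(S)\times\supp(U,V)$;
\item[B.] $S-V-U$;
\item[C.] $S-U-V$ and $\supp(S,U)=\supp(S)\times\supp(U)$;
\item[D.] $H(S|U)=0$;
\item[E.] $S-U-V$ and $\supp(U,V)=\supp(U)\times\supp(V)$;
\item[F.] $H(U|S)=0$ or $H(V|S)=0$.
\end{itemize}
Then, for every $D\ge0$,
\begin{equation}
\R(D)=\R^*(D)=\R^\ddagger(D).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:cases} shows that $\R^\circ(D)\subseteq\R^*(D)$ under each condition. Combine this with Lemma~\ref{lem:incl} and Theorems~\ref{thm:inner} and~\ref{thm:outer}.
\end{IEEEproof}

\begin{remark}
The proof does not use a cardinality bound, but the bound $|\mathcal A|\le|\eS|+2$ of~\cite[Lem.~6]{VT} for $\R^*(D)$ follows from the usual extreme point argument. Write $K=g(A,U)=h(A,V)$. Keep $g$, $h$, $p_{S|A}$ and $p_{UV|S}$ fixed, and vary the weights $p_A(a)\ge0$ on $\supp(A)$. Agreement persists because the joint support cannot grow. The quantities $p_S$, $H(S|A,U)$, $H(S|A,V)$ and $\Exp d(S,K)$ are linear in the weights. Holding the first three at their original values imposes $|\eS|+2$ equations, which define a nonempty polytope of pmfs. The distortion is minimized at a vertex, where at most $|\eS|+2$ weights are nonzero.
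\end{remark}

The argument for Cases E and F uses only a connectivity property. For $s\in\eS$, let
\begin{equation}
\E_s:=\{(u,v):p_{SUV}(s,u,v)>0\},
\end{equation}
viewed as a bipartite graph whose vertices are the endpoints of these edges. Let $\RQB(D)$ be the \emph{quantize-and-bin} region, the part of $\R^*(D)$ obtained with $A=K$.

\begin{theorem}\label{thm:qb}
If $\E_s$ is connected for every $s\in\eS$, then $\R(D)=\R^*(D)=\R^\ddagger(D)=\RQB(D)$ for every $D\ge0$.
\end{theorem}
\begin{IEEEproof}
The last part of Appendix~\ref{app:cases} gives $\R^\circ(D)\subseteq\RQB(D)$. Conclude as for Theorem~\ref{thm:main}.
\end{IEEEproof}

This contains~\cite[Thm.~4]{VT}, whose three hypotheses are Case A with $\supp(U,V)$ connected, Case E, and Case F. It also applies whenever $U-S-V$, since each $\E_s$ is then a Cartesian product. See~\cite{VT13} for related results with a single message.

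\subsection{A Binary Example}

The chain $S-U-V$ alone does not imply $\R(D)=\R^*(D)$, so the support conditions in Cases C and E cannot simply be dropped. Let $S$ and $V$ be independent equiprobable bits. Let $U=S$ if $V=0$, and let $U$ be an erasure symbol if $V=1$. Then $V$ is a function of $U$, so $S-U-V$. Take $\hat\eS=\{0,1\}$ with Hamming distortion.

The pair $(0,1)$ lies in $\R(1/4)$. Indeed, send $S^n$ as the private message. Both receivers can then output $S_i$ when $V_i=0$ and $0$ when $V_i=1$, which gives distortion $1/4$.

This pair does not lie in $\R^*(1/4)$. If $A-S-(U,V)$, then $V$ is independent of $(A,S)$, and so $I(S;A|U)=\frac12I(S;A)$. Hence $r_{uv}=0$ forces $S$ to be independent of $(A,V)$. Every function of $(A,V)$ then has distortion $1/2$.

\section{Conclusions}\label{sec:conc}

With the decoders' strategies as auxiliaries, the converse for the CRR problem reduces to the Wyner-Ziv converse at each receiver and compactness of a finite-dimensional set. This yields the Vellambi-Timo characterization in all six cases. We have not reproved the general three-auxiliary bounds of~\cite{VT}, which the characterization turns out not to need. We also leave open the rate region of an arbitrary source, which by the example can be strictly larger than $\R^*(D)$.

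\appendices

\section{Proof of Theorem~\ref{thm:inner} (Inner Bound)}\label{app:inner}

We use the covering, conditional typicality, and joint typicality lemmas~\cite[Lem.~3.3 and Sec.~2.5]{EK}. For each pmf $p_{XY}$ there is a function $\gamma(\delta)$, tending to $0$ with $\delta$, such that the following hold for small $\delta>0$ as $n\to\infty$.
\begin{itemize}
\item[T1.] Let $X^n\sim p_X^n$ and $Y^n(1),\ldots,Y^n(\lceil2^{nR}\rceil)\sim p_Y^n$ be mutually independent, where $R>I(X;Y)+\gamma(\delta)$. With probability tending to $1$, some pair $(X^n,Y^n(\ell))$ is $\delta$-typical.
\item[T2.] If $x^n$ is $\delta$-typical and $Y^n\sim\prod_ip_{Y|X}(\cdot|x_i)$, then $(x^n,Y^n)$ is $2\delta$-typical with probability tending to $1$, uniformly in $x^n$.
\item[T3.] Independent sequences $X^n\sim p_X^n$ and $Y^n\sim p_Y^n$ are jointly $2\delta$-typical with probability at most $2^{-n(I(X;Y)-\gamma(\delta))}$.
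\end{itemize}

Let $A$ and $K$ witness $(r_{uv},r_v)\in\R^*(D)$, and write $K=g(A,U)=h(A,V)$ by Lemma~\ref{lem:gk}. Given $\ve>0$, choose $\delta$ so that $2\delta D\le\ve/2$ and $\gamma(\delta)<\ve/2$ for the pairs $(S,A)$, $(A,U)$ and $(A,V)$.

Draw $L=\lceil2^{n(I(S;A)+\ve/2)}\rceil$ independent codewords $A^n(\ell)\sim p_A^n$. Give each index $\ell$ two labels, one from each message set of Definition~\ref{def:adm}, all chosen uniformly and independently. The encoder finds the least $J$ for which $(S^n,A^n(J))$ is $\delta$-typical, and sends its two labels as $M_{uv}$ and $M_v$. Each receiver finds the least index that matches the labels it has received and whose codeword is jointly $2\delta$-typical with its side information. It then applies $g$ or $h$ letter by letter. A failed search returns the index $1$.

Given $S^n$ and the codebook, $(U^n,V^n)$ has law $\prod_ip_{UV|S}(\cdot|S_i)$. By T1, T2 and the chain $A-S-(U,V)$, the tuple $(A^n(J),S^n,U^n,V^n)$ is therefore $2\delta$-typical with probability tending to $1$. In that event $J$ passes both receivers' tests.

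The labels are independent of the codewords, the source sequences and $J$, and each $A^n(\ell)$ is independent of $U^n$. By T3, the probability that an index other than $J$ passes the first receiver's test is at most
\begin{equation}
L\,2^{-n(I(A;U)-\gamma(\delta))}\,2^{-n(r_{uv}+\ve)}\le 2\cdot2^{-n(\ve/2-\gamma(\delta))}\longrightarrow0,
\end{equation}
because $I(S;A)-I(A;U)=I(S;A|U)\le r_{uv}$. The second receiver is handled in the same way, with $V$ and $r_{uv}+r_v$ in place of $U$ and $r_{uv}$.

Hence we can fix codebooks and labels so that, with probability $1-o(1)$, the tuple is typical and both receivers find $J$. In that event their outputs are identical, since every letter of the tuple lies in $\supp(A,S,U,V)$. By typicality, the distortion is then at most $(1+2\delta)D\le D+\ve/2$. As $d$ is bounded, \eqref{eq:code} holds for all large $n$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:outer} (Outer Bound)}\label{app:outer}

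Let $(r_{uv},r_v)\in\R(D)$ and $\ve>0$, and take a code as in Definition~\ref{def:adm}. For each $i$, define random maps $\Phi_i\in\hat\eS^{\U}$ and $\Psi_i\in\hat\eS^{\V}$ by
\begin{subequations}
\begin{align}
\Phi_i(u)&:=\big[\mathtt D_u\big(M_{uv},(U^{i-1},u,U_{i+1}^n)\big)\big]_i,\\
\Psi_i(v)&:=\big[\mathtt D_v\big(M_{uv},M_v,(V^{i-1},v,V_{i+1}^n)\big)\big]_i,
\end{align}
\end{subequations}
where $[\,\cdot\,]_i$ denotes the $i$th component. Then $\Phi_i(U_i)=\hat S_i$ and $\Psi_i(V_i)=\tilde S_i$. Both maps are functions of $(S^n,U^{n\setminus i},V^{n\setminus i})$, so memorylessness gives $(\Phi_i,\Psi_i)-S_i-(U_i,V_i)$.

Let $Q$ be uniform on $\{1,\ldots,n\}$ and independent of the source, and set $(\Phi,\Psi,S,U,V):=(\Phi_Q,\Psi_Q,S_Q,U_Q,V_Q)$. This tuple has pmf
\begin{equation}\label{eq:w}
w(\phi,\psi|s)\,p_{SUV}(s,u,v),\qquad\text{where }w:=\frac1n\sum_{i=1}^np_{\Phi_i\Psi_i|S_i}.
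\end{equation}
Since $n\ve\ge1$,
\begin{align}
n(r_{uv}+2\ve)\ge H(M_{uv})&\ge I(S^n;M_{uv}|U^n)\notag\\
&\ge nH(S|U)-\sum_{i=1}^nH(S_i|M_{uv},U^n)\notag\\
&\step{(a)}{\ge}nH(S|U)-\sum_{i=1}^nH(S_i|\Phi_i,U_i)\notag\\
&\step{(b)}{\ge}nI(S;\Phi|U),\label{eq:r1}
\end{align}
where (a) holds because $(\Phi_i,U_i)$ is a function of $(M_{uv},U^n)$, and (b) because the sum equals $nH(S|\Phi,U,Q)\le nH(S|\Phi,U)$. The same steps with $(M_{uv},M_v)$, $V$ and $\Psi$ give
\begin{equation}\label{eq:r2}
r_{uv}+r_v+4\ve\ge I(S;\Psi|V).
\end{equation}
Moreover, \eqref{eq:code} implies
\begin{equation}\label{eq:r3}
\Pr[\Phi(U)\ne\Psi(V)]\le\ve,\qquad\Exp d(S,\Phi(U))\le D+\ve.
\end{equation}

Whatever the blocklength, $w$ belongs to the compact set of channels from $\eS$ to $\hat\eS^{\U}\times\hat\eS^{\V}$. The two mutual informations, the probability and the expectation in \eqref{eq:r1}--\eqref{eq:r3} are continuous functions of $w$. Let $\ve\to0$ along a sequence on which $w$ converges. The limiting pmf has the form \eqref{eq:w}, so $(\Phi,\Psi)-S-(U,V)$, and it satisfies \eqref{eq:circ}.\hfill\IEEEQED

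\section{Proof of Theorem~\ref{thm:main}}\label{app:cases}

Let $\Phi$ and $\Psi$ witness $(r_{uv},r_v)\in\R^\circ(D)$, and put $K:=\Phi(U)=\Psi(V)$. By Lemma~\ref{lem:gk}, it suffices to find an RV $A$ such that $A-S-(U,V)$, the bounds \eqref{eq:star} hold, and $K$ is a function both of $(A,U)$ and of $(A,V)$.

If $(\phi,\psi,s)\in\supp(\Phi,\Psi,S)$ and $(u,v)\in\E_s$, then the Markov chain shows that $(\phi,\psi,s,u,v)$ has positive probability. Therefore, almost surely,
\begin{equation}\label{eq:key}
\Phi(u)=\Psi(v)\quad\text{for every }(u,v)\in\E_S.
\end{equation}
Fix maps $\sigma:\U\to\V$ and $\tau:\V\to\U$ such that $(u,\sigma(u))$ and $(\tau(v),v)$ lie in $\supp(U,V)$ for all $u$ and $v$.

\subsubsection*{Cases A and C}
In Case C, $p_{SUV}(s,u,v)=p_{SU}(s,u)p_{V|U}(v|u)$ is positive exactly when $(u,v)\in\supp(U,V)$, so Case C is contained in Case A. In Case A we have $\E_S=\supp(U,V)$, and \eqref{eq:key} gives $\Phi=\Psi\circ\sigma$ and $\Psi=\Phi\circ\tau$. Thus $\Phi$ and $\Psi$ determine each other, and $A=\Phi$ meets all the requirements.

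\subsubsection*{Case B}
Take $A=\Phi$. Since $p_{SUV}(S,\tau(V),V)=p_{SV}(S,V)\,p_{U|V}(\tau(V)|V)>0$, \eqref{eq:key} gives $K=\Phi(\tau(V))$, a function of $(A,V)$. Data processing along $\Phi-S-V-U$ gives the remaining bound:
\begin{equation}
I(S;\Phi|V)=I(S;\Phi)-I(\Phi;V)\le I(S;\Phi)-I(\Phi;U)=I(S;\Phi|U)\le r_{uv}\le r_{uv}+r_v.
\end{equation}

\subsubsection*{Case D}
Take $A=\Psi$. Since $U$ determines $S$, we have $p_{SUV}(S,U,\sigma(U))=p_{UV}(U,\sigma(U))>0$. So \eqref{eq:key} gives $K=\Psi(\sigma(U))$, a function of $(A,U)$. The remaining bound is $I(S;\Psi|U)=0\le r_{uv}$.

\subsubsection*{Cases E and F}
In Case E, $\E_s=\{u:p_{SU}(s,u)>0\}\times\V$. In Case F, all edges of $\E_s$ share an endpoint. Either way, every $\E_s$ is connected, and this is all that we use.

Take $A=K$, and fix a vertex $u_s\in\U$ of each $\E_s$. Applying \eqref{eq:key} along a path in $\E_S$ from $U$ to $u_S$ gives $K=\Phi(u_S)$. So $K$ is a function of $(\Phi,S)$, and hence $K-S-(U,V)$. Finally, $K$ is a function of $(\Phi,U)$ and of $(\Psi,V)$, so
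\begin{equation}
I(S;K|U)\le I(S;\Phi|U)\le r_{uv},\qquad I(S;K|V)\le I(S;\Psi|V)\le r_{uv}+r_v.
\end{equation}
Thus $(r_{uv},r_v)\in\RQB(D)\subseteq\R^*(D)$.\hfill\IEEEQED

\end{document}
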